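# Integral fusion rules by shuffle: Symmetry classifications and locality obstructions for Hermitian partners of nonunitary rational CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A similarity transformation turns a nonunitary rational conformal field theory (RCFT) into a Hermitian system whose symmetry algebra has the effective vacuum as its identity. Fukusumi and Kawamoto showed that this shuffled algebra is isomorphic to the original fusion algebra over $\mathbb C$. We strengthen their result in three ways. First, the isomorphism holds over $\mathbb Z$ for the $\mathcal W$ minimal models of every Lie type and for a class of exceptional $\mathcal W$-algebras. This includes models whose effective vacuum is not a Galois image of the vacuum. For the minimal models we give all structure constants in closed form. Second, in every RCFT the isomorphism induces a bijection between the fusion subrings of the two sides, which label the unbroken symmetries of renormalization group (RG) flows. Third, unless the effective vacuum is a simple current, the shuffled algebra has no nonnegative integer matrix representation (NIM-rep) of any dimension, and no unitary RCFT has the same characters.

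## I. Introduction

A diagonalizable Hamiltonian $H$ with real spectrum becomes Hermitian after a change of basis $H'=\eta H\eta^{-1}$ [1]. In a nonunitary CFT, the ground state of $H'$ is the effective vacuum $o$ instead of the vacuum $I$. This exchange underlies the relation between symplectic and Dirac fermions [2], and the relation between $M(2,2k+3)$ and $\mathfrak{osp}(1|2)_k$ [3].

Fukusumi and Kawamoto [4] studied the symmetry algebra $\mathbf A^{[o]}$ of the Hermitian system. Its structure constants are
$$
N^{\gamma,[o]}_{\alpha\beta}=\sum_\delta \frac{S_{\alpha\delta}S_{\beta\delta}\overline{S_{\gamma\delta}}}{S_{o\delta}} .\tag{1}
$$
They constructed an isomorphism $\iota$ from the Verlinde algebra $\mathbf A$ to $\mathbf A^{[o]}$ and used it to transport RG flows. They computed (1) for $M(2,5)$ and $M(2,7)$ and found negative entries. Signed Verlinde numbers of the $(2,p)$ series also occur in minimal gravity [5].

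Over $\mathbb C$, both algebras are $\mathbb C^n$, where $n$ is the number of primaries. The finer information lies in the integral lattices and in the bases of simple lines. The integrality of (1) is quoted as known in [4]. The argument we know requires Gannon's Galois shuffle property [6], namely that $o$ is obtained from $I$ by a Galois automorphism and a simple current. Gannon proved this property for the $\mathcal W_N$ minimal models and left the non-simply-laced ones open. As we shall see, it can fail for them. Concerning the bases, [4] observes that $\iota$ does not send simple lines to simple lines. It was therefore unclear whether an unbroken symmetry is still spanned by simple lines after the shuffle.

In this paper we address both points. Theorem 1 and its extension in the Appendix prove integrality without Galois symmetry, and Eq. (6) gives the structure constants. Theorem 2 matches the fusion subrings in every RCFT. Theorem 3 turns the boundary difficulty seen in the examples of [4] into a general obstruction, and gives a precise meaning to the nonlocality of the Hermitian system.

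## II. Nonunitary RCFTs and the effective vacuum

By an RCFT we mean the diagonal theory of a strongly rational vertex operator algebra. Its modules form a modular category [7]. Let $\Phi$ be the set of primaries and $S$ the symmetric unitary modular matrix. The entries $S_{I\delta}$ are real and nonzero.

We use the following facts from Sec. 3 of [6].

- There is exactly one label $o$ with $S_{o\delta}>0$ for all $\delta$. It is self-conjugate, and no primary has smaller conformal weight.
- The Perron–Frobenius eigenvalue of the fusion matrix $(N_\alpha)_{\beta\gamma}=N_{\alpha\beta}^\gamma$ is $d_\alpha=S_{\alpha o}/S_{Io}\geq1$. Equality holds exactly for simple currents.

The map $\iota$ sends each sector projector $P_\delta$ to $P_\delta^{[o]}$. We may therefore regard both algebras as the functions on $\Phi$, with two different bases:
$$
\mathcal Q_\alpha(\delta)=\frac{S_{\alpha\delta}}{S_{I\delta}},\qquad
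\mathcal Q^{[o]}_\alpha(\delta)=\frac{S_{\alpha\delta}}{S_{o\delta}}=\frac{\mathcal Q_\alpha(\delta)}{\mathcal Q_o(\delta)} .
$$
Multiplication by a function $f$ has the same matrix $M(f)=S\,\mathrm{diag}(f)\,S^\dagger$ in both bases. In particular,
$$
N^{[o]}_\alpha=N_\alpha N_o^{-1},\tag{2}
$$
so the numbers (1) are always rational. Put $K=\bigoplus_\alpha\mathbb Z\mathcal Q_\alpha$ and $K^{[o]}=\bigoplus_\alpha\mathbb Z\mathcal Q^{[o]}_\alpha=\mathcal Q_o^{-1}K$.

**Lemma 1.** The following are equivalent.

1. All the numbers (1) are integers.
2. $S_{I\delta}/S_{o\delta}$ is an algebraic integer for every $\delta$.
3. $\det N_o=\pm1$.
4. $K^{[o]}=K$, that is, $\iota$ is a ring isomorphism over $\mathbb Z$.

*Proof.* The numbers in 2 are the eigenvalues of $N_I^{[o]}=N_o^{-1}$, so 1 implies 2. If 2 holds, then $1/\det N_o$ is a rational algebraic integer, which gives 3. If 3 holds, then $N_o^{-1}$ is an integer matrix, which gives 1 and 4. If 4 holds, then $\mathcal Q_I^{[o]}\in K$, and elements of $K$ take algebraic integer values, which gives 2. ∎

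We call the shuffle *integral* when these conditions hold. By condition 3, integrality is preserved by tensor products of theories.

## III. Integral symmetry operators by shuffle

Let $\mathfrak g$ be a simple Lie algebra with Weyl group $W$, positive roots $\Delta_+$, Weyl vector $\rho$ and lacing number $r^\vee$. Long roots have squared length 2. The root, coroot, weight and coweight lattices satisfy
$$
r^\vee Q\subset Q^\vee\subset Q,\qquad r^\vee P\subset P^\vee\subset P .
$$
For $\mu\in P$ define
$$
D_\mu(x)=\sum_{w\in W}\epsilon(w)e^{2\pi i(w\mu,x)},\qquad \mathrm{ch}_\mu=D_\mu/D_\rho .
$$
For strictly dominant $\mu$, the function $\mathrm{ch}_\mu$ is the character of highest weight $\mu-\rho$.

The minimal model $\mathcal W(\mathfrak g;p,q)$ is the simple principal $\mathcal W$-algebra at level $-h^\vee+p/q$, where $p\ge h^\vee$, $q\geq h$ and $\gcd(q,pr^\vee)=1$. The remaining (coprincipal) minimal models take this form for the Langlands dual algebra, by Feigin–Frenkel duality [8].

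The primaries are pairs $(\nu,\kappa)\in P\times P^\vee$, taken up to field identification, with
$$
0<(\nu,\vartheta)<p,\qquad 0<(\kappa,\vartheta)<q\qquad(\vartheta\in\Delta_+).
$$
The vacuum is $(\rho,\rho^\vee)$. With $C=|P/pqQ^\vee|^{-1/2}$, the modular matrix is [9,10]
$$
S_{(\nu,\kappa),(\nu',\kappa')}=C\,e^{2\pi i[(\nu,\kappa')+(\nu',\kappa)]}\,D_\nu\!\left(-\tfrac qp\nu'\right)D_\kappa\!\left(-\tfrac pq\kappa'\right).\tag{3}
$$

The key step is to describe a primary by the single weight $\mu=q\nu-p\kappa\in P$. Since $w\kappa-\kappa\in Q^\vee$ and $w\nu-\nu\in Q$, the phase in (3) can be absorbed into the two sums:
$$
S_{(\nu,\kappa),(\nu',\kappa')}=C\,D_\mu(-\nu'/p)\,D_\mu(\kappa'/q).\tag{4}
$$
As functions of $\mu$, the two factors are antisymmetric under $W\ltimes pQ^\vee$ and $W\ltimes qQ$, respectively. The corresponding open alcoves contain the weights
$$
\mathcal A_p=\{a\in P: 0<(a,\vartheta)<p\},\qquad
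\mathcal B_q=\{b\in P: 0<(b,\vartheta^\vee)<q\},
$$
where $\vartheta$ runs over $\Delta_+$.

No row of $S$ vanishes, so $\mu$ lies on no wall of either group. For a primary $\alpha$, let $a_\alpha\in\mathcal A_p$ and $b_\alpha\in\mathcal B_q$ be the two reductions of $\mu$. Let $\varepsilon_\alpha$ be the product of the signs of the two reducing elements.

Finally, write $\mathrm{ch}_a\mathrm{ch}_{a'}=\sum_c m_{aa'}^c\mathrm{ch}_c$ with $c$ strictly dominant, put $m^c_{aa'}=0$ for other $c$, and define
$$
n^{a''}_{aa'}=\sum_{w\in W\ltimes pQ^\vee}\epsilon(w)\,m_{aa'}^{wa''},\qquad
\tilde n^{b''}_{bb'}=\sum_{w\in W\ltimes qQ}\epsilon(w)\,m_{bb'}^{wb''}.
$$
These integers are the Wess–Zumino–Witten fusion coefficients at level $p-h^\vee$ [11], and the fusion coefficients of the quantum group of $\mathfrak g$ at a $q$-th root of unity [12].

**Theorem 1.** For every $\mathcal W(\mathfrak g;p,q)$, the map $\alpha\mapsto(a_\alpha,b_\alpha)$ is a bijection from $\Phi$ to $\{(a,b)\in\mathcal A_p\times\mathcal B_q: a-b\in Q\}$, and $o$ corresponds to $(\rho,\rho)$. Moreover,
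$$
\mathcal Q^{[o]}_\alpha(\nu',\kappa')=\varepsilon_\alpha\,\mathrm{ch}_{a_\alpha}(-\nu'/p)\,\mathrm{ch}_{b_\alpha}(\kappa'/q),\tag{5}
$$
$$
N^{\gamma,[o]}_{\alpha\beta}=\varepsilon_\alpha\varepsilon_\beta\varepsilon_\gamma\; n^{a_\gamma}_{a_\alpha a_\beta}\,\tilde n^{b_\gamma}_{b_\alpha b_\beta}.\tag{6}
$$
In particular, the shuffle is integral.

*Proof.* By (4), row $\alpha$ of $S$ is $C\varepsilon_\alpha D_{a_\alpha}(-\nu'/p)D_{b_\alpha}(\kappa'/q)$. The rows are linearly independent, so the map is injective. Also $a_\alpha\equiv\mu\equiv b_\alpha$ modulo $Q$.

For surjectivity, take $(a,b)$ with $a-b\in Q$. Since $\gcd(q,pr^\vee)=1$, we have
$$
Q=pQ^\vee+qQ,\qquad P=qP+pP^\vee .
$$
Hence there is a weight $\mu_1=q\nu_1-p\kappa_1$, with $\nu_1\in P$ and $\kappa_1\in P^\vee$, such that $\mu_1-a\in pQ^\vee$ and $\mu_1-b\in qQ$.

Choose $w,y\in W$ with $\nu_1\in w\nu+pQ^\vee$ and $\kappa_1\in y\kappa+qQ^\vee$, where $0\le(\nu,\vartheta)\le p$ and $0\le(\kappa,\vartheta)\le q$ for all $\vartheta\in\Delta_+$. Then $\mu=q\nu-p\kappa$ satisfies
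$$
\mu_1-w\mu\in pQ^\vee,\qquad \mu_1-y\mu\in qQ .
$$
So $\mu$ reduces to $a$ and to $b$, and lies on no wall. Now $(\nu,\vartheta)\in p\mathbb Z$ would give $(\mu,\vartheta)\in p\mathbb Z$, and $(\kappa,\vartheta)\in q\mathbb Z$ would give $(\mu,\vartheta^\vee)\in q\mathbb Z$. Both are excluded, so $(\nu,\kappa)$ is a primary with image $(a,b)$.

By the Weyl denominator formula, the row belonging to $(\rho,\rho)$ is, up to an overall sign,
$$
C\prod_{\vartheta\in\Delta_+}4\sin\frac{\pi(\nu',\vartheta)}{p}\,\sin\frac{\pi(\kappa',\vartheta)}{q}.\tag{7}
$$
All these numbers are positive. This row is thus not orthogonal to row $o$, so it is row $o$. Dividing row $\alpha$ by it gives (5).

Now multiply two functions (5), expand the products of characters, and reduce each term to its alcove. Terms on a wall vanish. The other terms have $a''\equiv a_\alpha+a_\beta-\rho$ and $b''\equiv b_\alpha+b_\beta-\rho$ modulo $Q$. Hence $a''-b''\in Q$, and $(a'',b'')$ labels a primary. This gives (6). ∎

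In the unshuffled operators $\mathcal Q_\alpha$, the second factor of (3) gives a character of the Langlands dual of $\mathfrak g$. In (5), both factors are characters of $\mathfrak g$ itself. The shuffle thus acts on the second factor as Langlands duality.

### A. Virasoro minimal models

For the Kac label $(r,s)$ of $M(p,q)$, put $m=qr-ps$. Then
$$
a\equiv\pm m \pmod{2p},\qquad b\equiv\pm m\pmod{2q},\qquad \varepsilon=\mathrm{sgn}\Big[\sin\frac{\pi m}{p}\sin\frac{\pi m}{q}\Big],
$$
with $0<a<p$ and $0<b<q$. Equation (6) is a signed product of $SU(2)_{p-2}$ and $SU(2)_{q-2}$ fusion rules.

For $M(2,7)$, the fields $o,\phi,I$ have $b=1,3,5$ and $\varepsilon=+,-,+$. The shuffled products are
$$
I\times I=o-\phi,\qquad I\times\phi=\phi-I,\qquad \phi\times\phi=o-\phi+I ,
$$
in agreement with the table in [4].

### B. A model without the Galois shuffle property

Take $\mathcal W(\mathfrak{so}_5;4,9)$, for which $C=1/72$. On the four positive roots,

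- $(\rho,\vartheta)$ takes the values $\frac12,1,\frac32,2$;
- $(\rho^\vee,\vartheta)$ takes the values $1,1,2,3$;
- $(\rho^\vee,\vartheta^\vee)$ takes the values $1,2,3,4$.

Applying the denominator formula to (3) and using (7), we obtain
$$
|S_{II}|=\frac16,\qquad S_{Io}=\frac13\cos\frac{4\pi}{9}.
$$
If $o$ were obtained from $I$ by a Galois automorphism $\sigma$ and a simple current, we would have $S_{Io}^2=\sigma(S_{II}^2)=1/36$. This is false. The Galois argument therefore does not apply to this model, while Theorem 1 does. The failure of unitarity for all Galois conjugates of such quantum group categories is known from [13].

## IV. Correspondence of subrings and application to RGs

In this section the RCFT is arbitrary, and integrality is not assumed.

A *fusion subring* is a set $E\subset\Phi$ that contains $I$ and is closed under fusion and conjugation. Two labels lie in the same *$E$-coset* if one appears in the fusion of the other with an element of $E$. Write $Eo$ for the coset of $o$, and $\mathrm{Fun}(\Phi/E)$ for the functions that are constant on cosets.

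A *shuffled subring* is a set $\Sigma\subset\Phi$ that contains $o$ and for which the span of $\{\mathcal Q^{[o]}_\alpha\}_{\alpha\in\Sigma}$ is closed under multiplication.

We need the following known facts about the centralizer $E'$ of $E$ in a modular category [14,15]. One has $E''=E$. Each $\mathcal Q_x$ with $x\in E$ is constant on $E'$-cosets, and there are exactly $|E|$ such cosets. Hence
$$
\mathrm{span}\{\mathcal Q_x\}_{x\in E}=\mathrm{Fun}(\Phi/E').\tag{8}
$$

**Theorem 2.** In every RCFT, $E\mapsto Eo$ is an inclusion-preserving bijection from fusion subrings to shuffled subrings, and
$$
\mathrm{span}\{\mathcal Q_x\}_{x\in E}=\mathrm{span}\{\mathcal Q^{[o]}_\gamma\}_{\gamma\in Eo}.\tag{9}
$$
In particular, $|Eo|=|E|$. If the shuffle is integral, (9) also holds for the $\mathbb Z$-spans.

The first step of the proof is the usual Perron–Frobenius treatment of cosets, as in [16].

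*Proof.* Write $S_\delta$ for the $\delta$-th column of $S$. Let $F$ be a fusion subring and $G=\sum_{x\in F}N_x$. This matrix is block diagonal with respect to the $F$-cosets, and each block has positive entries. On every block, the restriction of $S_o$ is a positive eigenvector with eigenvalue $\sum_{x\in F}d_x$.

By the Perron–Frobenius theorem, the eigenspace of $G$ for this eigenvalue is exactly $S_o\cdot\mathrm{Fun}(\Phi/F)$. The columns of $S$ form an eigenbasis of $G$, so this eigenspace is also spanned by the columns $S_\gamma$ with $\gamma$ in some set $\Sigma$. Dividing by $S_o$ gives
$$
\mathrm{Fun}(\Phi/F)=\mathrm{span}\{\mathcal Q^{[o]}_\gamma\}_{\gamma\in\Sigma}.
$$

Take $F=E'$. By (8), this space is the span of the functions
$$
\mathcal Q_x=\sum_\gamma N_{xo}^\gamma\,\mathcal Q^{[o]}_\gamma\qquad(x\in E).\tag{10}
$$
The labels occurring on the right are exactly those of $Eo$. Hence $\Sigma=Eo$, which proves (9). It follows that $Eo$ is a shuffled subring, and that $E\mapsto Eo$ is injective and preserves inclusions in both directions.

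Conversely, let $\Sigma$ be a shuffled subring. Its span is a unital subalgebra of $\mathbb C^\Phi$, so it consists of the functions constant on the blocks of some partition $\Pi$. Let $\mathcal P$ be the orthogonal projector onto $\mathrm{span}\{S_\gamma\}_{\gamma\in\Sigma}$. We compute it in two ways.

First, $\mathcal P=M(1_\Sigma)$, where $1_\Sigma$ is the indicator function of $\Sigma$. Second, the range of $\mathcal P$ is spanned by the restrictions of $S_o$ to the blocks $B$ of $\Pi$. Thus
$$
\mathcal P_{\alpha\beta}=\frac{S_{o\alpha}S_{o\beta}}{\sum_{\delta\in B}S_{o\delta}^2}>0\qquad(\alpha,\beta\in B),
$$
and all other entries vanish.

Let $F$ be the block containing $I$. Reading off row $I$ of $\mathcal P$ gives
$$
1_\Sigma=\sum_{x\in F}c_x\mathcal Q_x,\qquad c_x>0 .
$$
This function is real and idempotent, and fusion coefficients are nonnegative. Hence $F$ is closed under conjugation and fusion. The nonzero entries of $\mathcal P=\sum_{x\in F}c_xN_x$ then show that $\Pi$ is the partition into $F$-cosets. By (8) and (9) applied to $E=F'$, we conclude that $\Sigma=F'o$.

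If the shuffle is integral, intersecting (9) with $K=K^{[o]}$ gives the statement over $\mathbb Z$. ∎

### A. Massless flows

In [4], a massless flow is represented by an algebra homomorphism from the ultraviolet to the infrared fusion algebra. If both shuffles are integral, this homomorphism has integer coefficients in the bases $\mathcal Q$ exactly when it has integer coefficients in the bases $\mathcal Q^{[o]}$. Theorem 1 thus makes the correspondence of flows valid over $\mathbb Z$ for all $\mathcal W$ minimal models.

Theorem 2 identifies the unbroken symmetry. An individual unbroken line becomes the sum (10), but the unbroken algebra as a whole always has a basis of simple shuffled lines. The shuffle neither creates nor removes a candidate for it.

Suppose that the unbroken lines form a modular subcategory $E$. Then the category factorizes as $E\boxtimes E'$ [14], and $o=(o_E,o_{E'})$. The basis on the right of (9) becomes $\{\mathcal Q_x/\mathcal Q_{o_E}\}_{x\in E}$, which depends on $E$ alone. Its signed structure constants are therefore the same at both ends of a flow that preserves $E$.

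For example, $M(3,5)$ contains the Fibonacci subring $E=\{I,\phi_{1,3}\}$. Here $o=\phi_{1,2}$ and $Eo=\{o,\phi_{1,4}\}$, which is disjoint from $E$. Equation (6) gives the shuffled product $\phi_{1,4}\times\phi_{1,4}=o-\phi_{1,4}$, the same as in the shuffled $M(2,5)$ ring.

### B. Massive flows

Gapped phases are described in [4] by invariant subspaces spanned by the smeared Cardy states
$$
|\alpha\rangle^{[o]}=\sum_\delta \frac{S_{\alpha\delta}}{\sqrt{S_{o\delta}}}\,|\delta\rangle\!\rangle^{[o]} .
$$
A function $f$ acts on these states by the matrix $M(f)$. By (9), the minimal sets of such states whose span is invariant under the shuffled subring $Eo$ are exactly the $E$-cosets. The list of these phases and their degeneracies are thus the same as in the nonunitary theory.

## V. Obstructions to boundary conditions and to locality

A NIM-rep of $\mathbf A^{[o]}$ is a family of nonnegative integer matrices $n^\gamma$ that multiply according to (1), with $n^o=1$.

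Consider any states
$$
|j\rangle=\sum_\delta\frac{\psi_{j\delta}}{\sqrt{S_{o\delta}}}\,|\delta\rangle\!\rangle^{[o]}
$$
whose bras are their Hermitian conjugates. Up to conjugating $\gamma$, the multiplicities in their annulus amplitudes are
$$
n^\gamma=\psi\,\mathrm{diag}\big(\mathcal Q^{[o]}_\gamma\big)\,\psi^\dagger .\tag{11}
$$
Cardy's condition [17] requires these to be nonnegative integers. We call the family *elementary* if $n^o=1$. This says that the ground state sector occurs once between equal boundaries and does not occur between different ones. We call the family *complete* if it spans the Ishibashi states.

**Theorem 3.** Suppose that $o$ is not a simple current.

1. The product $\mathcal Q_I^{[o]}\times\mathcal Q_I^{[o]}$ has a negative coefficient, and $\mathbf A^{[o]}$ has no nonzero NIM-rep.
2. No complete elementary family satisfies Cardy's condition.
3. No unitary RCFT has the same list of characters.
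4. For $\mathcal W(\mathfrak g;p,q)$ with $\mathfrak g$ simply laced, $\chi_o$ is not the vacuum character of any unitary RCFT.

*Proof.* **1.** The coefficients of $\mathcal Q_I^{[o]}\times\mathcal Q_I^{[o]}$ are $(N_o^{-1})_{I\beta}$. The matrix $N_o$ is symmetric, so $(N_o^{-1})_{Io}=N^{I,[o]}_{Io}=1$. Since $d_o>1$, some $\gamma\ne I$ appears in $o\times o$. In the identity
$$
\sum_\beta(N_o^{-1})_{I\beta}N_{o\beta}^\gamma=0,
$$
the term $\beta=o$ is positive. Hence some $(N_o^{-1})_{I\beta}$ is negative.

Now let $n^\gamma$ be a nonzero NIM-rep. These matrices commute and have a common nonnegative eigenvector $v\neq0$. Indeed, a matrix preserving a nonzero closed convex cone in the positive orthant has an eigenvector in that cone. The intersection of the cone with the eigenspace is preserved by the other matrices, so the argument can be repeated.

The eigenvalues on $v$ form a character of $\mathbb C^\Phi$. They therefore equal $S_{\gamma\delta}/S_{o\delta}$ for one fixed $\delta$. They are nonnegative, so column $\delta$ of $S$ is not orthogonal to column $o$, and $\delta=o$. It follows that
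$$
n^Iv=v/d_o .
$$
Let $v_j$ be the smallest positive entry of $v$. Then $0<(n^Iv)_j<v_j$. But a nonnegative integer combination of entries of $v$ is either zero or at least $v_j$. This is a contradiction.

**2.** For a complete elementary family, $\psi$ is unitary. Then (11) is a representation of $\mathbf A^{[o]}$, and part 1 applies.

**3.** In a unitary RCFT, the vacuum is the only primary of lowest weight. Also, every ratio $\chi'_\alpha/\chi'_I$ tends to a number at least 1 as $\tau\to i0$ [6]. If the two lists agreed, $o$ would be the only primary of lowest weight, and $\chi_o=\chi'_I$. The modular transformation would then give $\chi_I/\chi_o\to S_{Io}/S_{oo}=1/d_o<1$, a contradiction.

**4.** In these models $o$ is the only primary of lowest weight [18]. If $\chi_o=\chi'_I$, comparing the limits $\tau\to i0$ gives $S_{oo}=S'_{II}$. In a unitary theory, $S'^{-2}_{II}=\sum_\alpha d'^2_\alpha$. Each $d'_\alpha$ is the Perron–Frobenius eigenvalue of an integer matrix, so no Galois conjugate of this sum exceeds it. Thus no conjugate of $S_{oo}^2$ can be smaller than $S_{oo}^2$.

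Choose integers $u,v$ with $qu-pv=1$. In the proof of Theorem 1 we may take $(\nu_1,\kappa_1)=(u\rho,v\rho)$ for the label $o$. The square of (7) is unchanged by reduction to the alcoves, so
$$
S_{oo}^2=C^2\prod_{\vartheta\in\Delta_+}16\sin^2\frac{\pi u(\rho,\vartheta)}{p}\,\sin^2\frac{\pi v(\rho,\vartheta)}{q}.
$$
Choose $c$ with $cu\equiv1\pmod p$ and $cv\equiv1\pmod q$. The automorphism $e^{2\pi i/pq}\mapsto e^{2\pi ic/pq}$ replaces $u$ and $v$ by 1. It therefore sends $S_{oo}^2$ to $S_{Io}^2=S_{oo}^2/d_o^2$, which is smaller. This is a contradiction. ∎

Part 4 also excludes a unitary RCFT that merely has the same torus partition function. Its maximal chiral algebra would have the vacuum character $\chi_o$, as one sees from the lowest power of $\bar q$. The $\mathfrak{osp}(1|2)_k$ partners of [3] do not conflict with this, since they are superalgebras and the match involves supercharacters.

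Part 2 is sharp, in that positivity returns once elementarity is dropped. The states $\mathcal Q_\alpha|o\rangle^{[o]}$ form a complete family, and (11) gives
$$
n^\gamma=N_\gamma N_o .
$$
These matrices are nonnegative and integral, but the ground state multiplicities are $n^o=N_o^2\neq1$. For $M(2,5)$ the two states are $|o\rangle^{[o]}$ and $|o\rangle^{[o]}+|I\rangle^{[o]}$. This explains the extra boundary state found in [4] and extends it to every RCFT.

## VI. Conclusion and discussion

The shuffle preserves the lattice of fusion subrings in every RCFT. It preserves the integral fusion ring in all $\mathcal W$ minimal models and in the exceptional models treated below. Unless $o$ is a simple current, it destroys positivity in every representation, which rules out a complete set of elementary boundary conditions.

We have not proved that the shuffle is integral for every RCFT, and we know no counterexample. Lemma 1 reduces this question to $\det N_o=\pm1$. A positive answer would imply that $S_{Io}^2/S_{II}^2$, the ratio of the global dimension to the Frobenius–Perron dimension, is always an algebraic unit.

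## Appendix: Exceptional $\mathcal W$-algebras

Let $k=-h^\vee+p/q$ be a principal admissible level. Let $f$ be an even nilpotent element in the orbit $\mathbb O_q$ whose closure is the associated variety of $L_k(\mathfrak g)$. Let $\Delta_0$ be the root system of the degree zero subalgebra $\mathfrak g_0$. It is generated by a subset of the simple roots.

We assume the hypothesis of Main Theorem 2 of [19]: each Weyl class of principal admissible weights whose primitive ideal has associated variety $\overline{\mathbb O}_q$ has a $\mathfrak g_0$-integrable representative $\lambda$. This holds, for example, for the subregular algebras of types $D$ and $E$. Put
$$
\pi(x)=\prod_{\vartheta\in\Delta_0\cap\Delta_+}(x,\vartheta^\vee),\qquad d=\deg\pi .
$$

We use three known results.

**(i)** The primaries of $\mathcal W_k(\mathfrak g,f)$ are labelled by these representatives. One can write $\lambda+\rho=\nu-\frac pq\kappa$ with $\nu\in P$ and $\kappa\in P^\vee$, where $(\kappa,\vartheta)\in q\mathbb Z$ exactly for $\vartheta\in\Delta_0$ [19,20].

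**(ii)** Write $\doteq$ for equality up to a root of unity. There is a constant $C'$ such that
$$
S_{\lambda\lambda'}\doteq C'\,D_\nu\!\left(-\tfrac qp\nu'\right)T_{\lambda\lambda'},\qquad
T_{\lambda\lambda'}=\sum_{y\in W}\epsilon(y)\frac{\pi(y\xi)}{\pi(\xi)}\,e^{-2\pi i\frac pq(y\kappa,\kappa')},
$$
for any $\xi$ with $\pi(\xi)\ne0$. See [19] for the subregular case and Sec. 3.3 of [20] in general.

**(iii)** The conformal weight is $|\lambda+\rho|^2/2(k+h^\vee)$ plus a constant. Its minimum is attained at $|\lambda+\rho|=|\rho|/q$ [18].

**Theorem 4.** The shuffle of $\mathcal W_k(\mathfrak g,f)$ is integral.

*Proof.* Put $\mu=q(\lambda+\rho)=q\nu-p\kappa$, a regular element of $P$. By (iii), $|\mu_o|=|\rho|$, so $\mu_o\in W\rho$. As in (4),
$$
D_\nu(-q\nu'/p)\doteq D_\mu(-\nu'/p)=\mathrm{ch}_\mu(-\nu'/p)\,D_\rho(-\nu'/p).
$$

To treat $T$, define
$$
B_\xi=\sum_{y\in W}\epsilon(y)\,\pi(y\xi)\,e^{2\pi i(y\xi,\kappa')/q}\qquad(\xi\in P).
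$$
By (i), $D_\rho$ vanishes to order $d$ at $x=\kappa'/q$. Apply the order $d$ operator $\prod_{\vartheta\in\Delta_0\cap\Delta_+}\partial_{\vartheta^\vee}$ to $D_\xi=\mathrm{ch}_\xi D_\rho$ at this point. Only the term with all derivatives on $D_\rho$ survives, so $B_\xi=\mathrm{ch}_\xi(\kappa'/q)B_\rho$. For $\xi=q\zeta-p\kappa$ with $\zeta\in P$ and $\pi(\xi)\neq0$, it follows that
$$
T_{\lambda\lambda'}\doteq\frac{B_\xi}{\pi(\xi)}=\frac{\mathrm{ch}_\xi(\kappa'/q)}{\pi(\xi)}\,B_\rho .\tag{12}
$$

For a general row $\lambda$, choose $\zeta\in P$ with $(\zeta,\vartheta^\vee)=1+\frac pq(\kappa,\vartheta^\vee)$ on the simple roots of $\Delta_0$. These values are integers by (i), so such a $\zeta$ exists. Then $\pi(\xi)=q^d\pi(\rho)$.

For row $o$, use $\xi=\mu_o$ in (12). Then $\mathrm{ch}_{\mu_o}=\pm1$. By the Weyl dimension formula, $\pi(\mu_o)=q^d\pi(\rho)\,m$, where $m$ is the dimension of the $\mathfrak g_0$-module of highest weight $\lambda_o$. Dividing the two rows gives
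$$
\frac{S_{\lambda\lambda'}}{S_{o\lambda'}}\doteq m\;\mathrm{ch}_\mu(-\nu'/p)\;\mathrm{ch}_\xi(\kappa'/q).
$$
The right side is an integer combination of roots of unity. Taking $\lambda=I$ and applying Lemma 1 completes the proof. ∎
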